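\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\numberwithin{equation}{section}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\QG}{\mathbb{G}}
\newcommand{\QH}{\mathbb{H}}
\newcommand{\QF}{\mathbb{F}}
\newcommand{\QL}{\mathbb{L}}
\newcommand{\Pol}{\mathcal{O}}
\newcommand{\Tree}{\mathcal{T}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fl}{\mathfrak{l}}
\DeclareMathOperator{\Gauss}{Gauss}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
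\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[A Killing--Cartan theorem for compact quantum groups]{A Killing--Cartan Theorem for Strongly Connected Compact Quantum Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the strongly connected compact matrix quantum groups whose classical part has a simple Lie algebra. Besides the compact simple Lie groups there are exactly three series: the free orthogonal quantum groups, the free symplectic quantum groups and the quantum automorphism groups of matrix algebras. This determines the Gaussian part of every compact matrix quantum group with simple Lie algebra, and shows that the exceptional groups have no strongly connected free versions. The proof rests on a theory of maximal tori and roots, valid for all compact matrix quantum groups, in which the weight lattice becomes a possibly noncommutative group.
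\end{abstract}
\maketitle

\section{Introduction}

The theory of connected compact Lie groups is organised around the Killing--Cartan list. Compact quantum groups have had no comparable list. Wang \cite{Wan09} initiated the study of the simple ones, and the classification theorems in this area usually prescribe a large part of the representation theory in advance, either the fusion rules, as in \cite{Ban96}, or the combinatorial form of the intertwiners, as in \cite{BS09}. In particular, they do not explain why the orthogonal, symplectic and unitary groups have free versions while nothing similar has been found for the spin groups or the exceptional groups.

Quantum probability suggests an infinitesimal approach. Sch\"urmann's Gaussian generating functionals \cite{Sch93} are the quantum analogues of generators of Brownian motions. Franz, Freslon and Skalski \cite{FFS22} introduced the quantum subgroup $\Gauss(\QG)$ which they generate, together with the \emph{strongly connected component} $\QG^{00}\supset\Gauss(\QG)$. A compact quantum group is strongly connected when its regular functions are determined by their Taylor expansions at the counit. Gaussian parts were computed for several families in \cite{FFS22}, and Gaussian functionals on easy quantum groups were studied in \cite{FFS24}.

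The Gaussian functionals of order one form the Lie algebra of the classical part $G$ of $\QG$. We call its complexification $\fg$ the \emph{Lie algebra of $\QG$}. It is defined by $G$ alone, so it is not clear that it should say much about $\QG$. We study the following question:
\begin{itemize}
\item Which strongly connected compact quantum groups have a given Lie algebra?
\end{itemize}
Our main result answers it for all simple Lie algebras. We write $O_N^+$ and $Sp_N^+$ for the universal quantum groups of an $N\times N$ unitary matrix $u$ with $u=\bar u$, respectively $u=J\bar uJ^{-1}$ for the standard symplectic matrix $J$. We write $PU_N^+$ for the projective version of $U_N^+$, which is the quantum automorphism group of $(M_N(\C),\mathrm{tr})$.

\begin{thmx}\label{thmA}
Let $\QG$ be a compact matrix quantum group whose Lie algebra is simple. Then $\Gauss(\QG)=\QG^{00}$, and this quantum group is isomorphic to one of the following:
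\begin{itemize}
\item a connected compact Lie group with simple Lie algebra;
\item $PU_N^+$ with $N\geq 3$;
\item $O_N^+$ with $N\geq 5$;
\item $Sp_N^+$ with $N\geq 4$ even.
\end{itemize}
Conversely, all the quantum groups in this list are strongly connected.
\end{thmx}

No assumption is made on the representations of $\QG$. As a consequence, if the identity component $G^0$ is an exceptional group, $SU_N$, or $\mathrm{Spin}_N$ with $N\geq7$, then every Gaussian process on $\QG$ is a classical process on $G^0$.

The proof starts from a structure theorem which holds without any hypothesis on $\fg$. If $\widehat\Gamma\subset\QG$ is the dual of a discrete group, every representation of $\QG$ is graded by $\Gamma$. We call the elements of $\Gamma$ which occur its \emph{weights}.

\begin{thmx}\label{thmB}
Let $\QG$ be a compact matrix quantum group and $T$ a maximal torus of its classical part. There is a finitely generated residually torsion-free nilpotent group $\Gamma$, with $T\subset\widehat\Gamma\subset\QG^{00}$, such that:
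\begin{itemize}
\item $\widehat\Gamma=\QG^{00}$ if and only if $\fg$ is abelian;
\item each root $\alpha$ of $\fg$ lifts to a conjugacy class $\Phi_\alpha\subset\Gamma$;
\item each $b\in\Phi_\alpha$ has a coroot $n_b:\Gamma\to\Z$, with $n_b(b)=2$ and $n_b(\mu\nu)=n_b(\mu)+n_{\mu^{-1}b\mu}(\nu)$;
\item the set of weights of any representation is invariant under $\mu\mapsto b^{-n_b(\mu)}\mu$.
\end{itemize}
\end{thmx}

When $\fg$ is simple and $\QG^{00}$ is not classical, we make these reflections act on a tree. The geometry of the tree forces $\Gamma$ to be free and the root system to be of type $A$, $B$, $C$ or $D$. A highest weight argument then recovers the quantum group.

Several ideas used here have earlier sources. Group duals were proposed as maximal tori by Banica and Patri \cite{BP17}, and Chirvasitu \cite{Chi20} proved that $U_N^+$ and $O_N^+$ are generated by their tori. Highest weights in nonabelian groups appear in the work of Bichon and Riche \cite{BR16}, under the hypothesis of a dense big cell, which they verify for certain universal Hopf algebras. Our quadratic relations between root operators are of the kind familiar from Nichols algebras over conjugacy classes \cite{AG03}.

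The classification also bears on topological generation, a connection suggested in \cite{FFS22}.

\begin{corx}\label{corC}
Let $H\subset O_N$ be a connected closed subgroup with simple Lie algebra, acting irreducibly on $\C^N$, and let $H\subset\QG\subset O_N^+$. If $\QG^{00}$ is not classical, then either $\QG=O_N^+$, or $N=m^2-1$ and $\QG^{00}\cong PU_m^+$.
\end{corx}

For instance, $O_7^+$ is topologically generated by $G_2$ and any embedded copy of the dual of the discrete Heisenberg group. The same holds for $E_8\subset O_{248}^+$.

The paper is organised as follows. Section \ref{sec:torus} constructs the maximal torus and Section \ref{sec:roots} the roots, which proves Theorem \ref{thmB}. In Section \ref{sec:tree} we determine these data for simple Lie algebras. Section \ref{sec:hw} contains the highest weight theory, and Section \ref{sec:class} completes the proofs of Theorem \ref{thmA} and Corollary \ref{corC}.

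\section{The maximal torus}\label{sec:torus}

In this section we introduce the distributions supported at the counit and use them to construct the group $\Gamma$. We then show that for a simple Lie algebra there is a dichotomy: either $\QG^{00}$ is classical, or very few elements of $\Gamma$ commute.

\subsection{Distributions}

All quantum groups are compact matrix quantum groups, and representations are finite-dimensional and unitary. Put $K_m=(\ker\varepsilon)^m\subset\Pol(\QG)$ and $K_\infty=\bigcap_m K_m$. By \cite{FFS22}, $K_\infty$ is a Hopf $*$-ideal. It defines $\QG^{00}$, and $\QG$ is \emph{strongly connected} if $K_\infty=0$. A \emph{Gaussian functional} is a hermitian functional which vanishes on $1$ and on $K_3$ and is nonnegative on $a^*a$ for $a\in K_1$. The \emph{Gaussian part} $\Gauss(\QG)$ is the smallest quantum subgroup through which all of these factor. We use the following results from \cite[Sections 3--5]{FFS22}.
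\begin{itemize}
\item $\Gauss(\QG)$ is strongly connected, and a strongly connected quantum group satisfies $S^2=\id$.
\item For a classical compact group, $\Gauss(G)=G^{00}=G^0$.
\item A group dual $\widehat\Gamma$ is strongly connected if and only if $\Gamma$ is residually torsion-free nilpotent. Free groups have this property.
\item A quantum group topologically generated by strongly connected subgroups is strongly connected.
\end{itemize}

The functionals on $\Pol(\QG)$ form an algebra under convolution, with unit $1=\varepsilon$. A functional $x$ is determined by its action on all representations. Its action on tensor products is given by $\Delta x:a\otimes a'\mapsto x(aa')$. Set
\[
D_m=K_{m+1}^\perp,\qquad D=D(\QG)=\bigcup_m D_m,\qquad \partial x=\Delta x-x\otimes1-1\otimes x .
\]
Each $D_m$ is finite-dimensional, and $D$ is a Hopf algebra which separates the points of $\Pol(\QG^{00})$. We have $\partial D_m\subset D_{m-1}\otimes D_{m-1}$ for $m\geq1$, and any functional $x$ with $\partial x\in D\otimes D$ lies in $D$. The \emph{primitive} functionals, those with $\partial x=0$, are the derivations at the counit. They vanish on the commutator ideal, so they form the complexified Lie algebra $\fg$ of the classical part $G$.

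\subsection{Construction of the torus}

Fix a maximal torus $T\subset G$, with complexified Lie algebra $\ft$. Conjugation by $t\in T$ defines a Hopf $*$-automorphism $\Ad_t$ of $\Pol(\QG)$, and hence an automorphism of $D$. For a quantum subgroup $\widehat\Gamma\subset\QG$, we view functions on $\Gamma$ as functionals on $\Pol(\QG)$.

\begin{proposition}\label{prop:torus}
There is a finitely generated residually torsion-free nilpotent group $\Gamma$, with $T\subset\widehat\Gamma\subset\QG^{00}$ and $\Hom(\Gamma,\C)=\ft$, such that every subcoalgebra of $D$ fixed pointwise by $T$ consists of functions on $\Gamma$. The normaliser of $T$ in $G$ normalises $\widehat\Gamma$. Moreover, $\widehat\Gamma=\QG^{00}$ if and only if $\fg$ is abelian.
\end{proposition}

\begin{proof}
The ranges of the maps $\Ad_t-\id$ generate a Hopf $*$-ideal. Let $\QL\supset T$ be the corresponding quantum subgroup. Then $D(\QL)$ is the largest subcoalgebra of $D$ fixed pointwise by $T$. Its primitive elements form $\fg^T=\ft$, and they are central in $D(\QL)$.

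Suppose that $D(\QL)$ is not commutative. Choose in it $x\in D_l$ and $y\in D_m$ with $z=[x,y]\neq0$ and $l+m$ minimal. By minimality, the terms of $[\Delta x,\Delta y]$ involving $\partial x$ or $\partial y$ vanish. So $z$ is primitive, hence central. An irreducible representation of $\QL^{00}$ is an irreducible $D(\QL)$-module, and $z$ acts on it as a scalar of trace zero. Thus $z=0$, a contradiction.

It follows that $\Pol(\QL^{00})$ is cocommutative, so $\QL^{00}=\widehat\Gamma$ for a finitely generated group $\Gamma$. This gives all the statements but the last. If $\fg=\ft$, then $T$ acts trivially on $K_1/K_2$, hence on each $K_m/K_{m+1}$, hence on $D$ by complete reducibility. Thus $\widehat\Gamma=\QG^{00}$. The converse is clear.
\end{proof}

We denote by $\pi:\Gamma\to\ft^*$ the natural homomorphism. It induces an isomorphism $H_1(\Gamma,\C)\cong\ft^*$. A representation decomposes as $V=\bigoplus_{\mu\in\Gamma}V_\mu$, and $\ft$ acts on $V_\mu$ through $\pi(\mu)$. We write $1_\mu$ for the projection onto $V_\mu$. Every element of $\Gamma$ is a weight of some representation.

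\subsection{Functionals of order two}

\begin{lemma}\label{lem:ordertwo}
Let $\QG$ be strongly connected. If $\phi\in D_2$ and $\phi(1)=0$, then $\partial\phi\in\fg\otimes\fg$ lies in the kernel of the Lie bracket. The quantum group $\QG$ is classical if and only if all these tensors are symmetric.
\end{lemma}

\begin{proof}
Write $\partial\phi=\sum x_i\otimes y_i$. Then $S\phi=-\phi+\sum x_iy_i$, so $\phi=S^2\phi=\phi-\sum[x_i,y_i]$.

If all the $\partial\phi$ are symmetric, then commutators lie in $K_3$, so $\bigoplus_m K_m/K_{m+1}$ is a quotient of the symmetric algebra of $\fg^*$. It also surjects onto the corresponding graded algebra for $G$, which is that symmetric algebra. Hence the kernel of $\Pol(\QG)\to\Pol(G)$ lies in $K_\infty=0$. The converse is clear.
\end{proof}

\begin{proposition}\label{prop:noncomm}
Assume that $\QG$ is strongly connected and not classical, and that $\fg$ is simple. Then $\fg$ has rank at least two, and commuting elements of $\Gamma$ have linearly dependent images under $\pi$.
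\end{proposition}

\begin{proof}
Let $X$ be the kernel of the bracket on $\Lambda^2\fg$. The antisymmetric parts of the tensors $\partial\phi$ form a nonzero submodule of $X$. In particular $\fg\neq\mathfrak{sl}_2$. This submodule is stable under conjugation with respect to the compact form, because $D_2$ is spanned by hermitian functionals. By Kostant \cite{Kos65}, $X$ is irreducible except in type $A$, where it is the sum of two inequivalent conjugate irreducible modules. So the submodule is all of $X$.

Symmetric tensors are obtained from products of elements of $\fg$. Hence each $r\in\Lambda^2\ft$ equals $\partial\phi$ for some $\phi$, which we may average over $T$. Proposition \ref{prop:torus}, applied to the span of $1$, $\ft$ and $\phi$, shows that $\phi$ is a function on $\Gamma$. It satisfies $\phi(gh)-\phi(hg)=2\langle r,\pi(g)\otimes\pi(h)\rangle$, and the result follows.
\end{proof}

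\section{Roots}\label{sec:roots}

In this section $\fg$ is arbitrary. We decompose its root vectors according to the grading by $\Gamma$ and compute the relations between the components.

\subsection{Primitive families}

Write $g^\mu=\mu^{-1}g\mu$, and let $Z(g)$ be the centraliser of $g$. The \emph{component of degree $g$} of a functional $x$ is $x_g=\sum_\mu1_{g\mu}x1_\mu$.

Let $C\subset\Gamma$ be a conjugacy class. We call a family of functionals $(X_g)_{g\in C}$ \emph{primitive} if only finitely many of them act nontrivially on any given representation and
\begin{equation}\label{eq:prim}
\Delta X_g=X_g\otimes1+\sum_{\mu}1_\mu\otimes X_{g^\mu}.
\end{equation}
Since $V_\mu\otimes V'_\nu$ has weight $\mu\nu$, the components of an element of $\fg$ with degrees in $C$ form a primitive family. By \eqref{eq:prim}, if one member of a primitive family vanishes, then all do.

\begin{lemma}\label{lem:family}
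Let $(X_g)$ be a primitive family and put $X(f)=\sum_gf(g)X_g$ for $f\in D(\widehat\Gamma)$.
\begin{enumerate}
\item If the family is nonzero, then some $X(f)$ is a nonzero element of $\fg$.
\item If all the $X_g$ are fixed by $T$, then they are functions on $\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Conjugation by $\Gamma$ is trivial on the quotients $K_m/K_{m+1}$ of $\C[\Gamma]$. So for $f\in D_m(\widehat\Gamma)$ we can write $f(\mu g\mu^{-1})=f(g)+\sum_ih_i(\mu)f_i(g)$, with $h_i\in D(\widehat\Gamma)$ and $f_i\in D_{m-1}(\widehat\Gamma)$. Then \eqref{eq:prim} gives
\[
\partial X(f)=\sum_ih_i\otimes X(f_i),
\]
and $X(f)\in D$ by induction on $m$. For $a\in\Pol(\QG)$ the function $g\mapsto X_g(a)$ has finite support. As $D(\widehat\Gamma)$ separates the points of $\C[\Gamma]$, the $X_g$ and the $X(f)$ have the same common kernel.

For (1), take $m$ minimal such that $X(f)\neq0$ for some $f\in D_m(\widehat\Gamma)$. For (2), apply Proposition \ref{prop:torus} to the span of $D(\widehat\Gamma)$ and all the $X(f)$.
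\end{proof}

\subsection{Root operators and coroots}

Let $R$ be the root system of $(\fg,\ft)$. Choose root vectors with $e_\alpha^*=e_{-\alpha}$ and $[e_\alpha,e_{-\alpha}]=\alpha^\vee$. The sum of the components of $e_\alpha$ over a conjugacy class is primitive of $\ft$-weight $\alpha$, hence is a multiple of $e_\alpha$. So exactly one conjugacy class $\Phi_\alpha\subset\pi^{-1}(\alpha)$ occurs. We write
\[
e_\alpha=\sum_{b\in\Phi_\alpha}E_b,\qquad \Phi=\bigcup_{\alpha\in R}\Phi_\alpha,
\]
where $E_b\neq0$ has degree $b$ and $E_b^*=E_{b^{-1}}$. The elements of $\Phi$ will also be called roots.

For $b,c\in\Phi$ put $Q(b,c)=\sum_\mu E_b1_\mu\otimes E_{c^\mu}$. Multiplying two instances of \eqref{eq:prim} gives
\begin{equation}\label{eq:product}
\Delta(E_bE_c)=E_bE_c\otimes1+\sum_\mu1_\mu\otimes E_{b^\mu}E_{c^\mu}+Q(b,c)+Q(c,b^c).
\end{equation}

\begin{proposition}\label{prop:coroot}
For each $\alpha\in R$ there are $\kappa_\alpha>0$ and functions $n_b:\Gamma\to\Z$, $b\in\Phi_\alpha$, such that $[E_b,E_b^*]=\kappa_\alpha n_b$ and
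\begin{equation}\label{eq:cocycle}
n_b(b)=2,\qquad n_b(\mu\nu)=n_b(\mu)+n_{b^\mu}(\nu),\qquad
\kappa_\alpha\sum_{b\in\Phi_\alpha}n_b(\mu)=\langle\pi(\mu),\alpha^\vee\rangle .
\end{equation}
For fixed $\mu$, only finitely many $n_b(\mu)$ are nonzero. If $\mu$ is a weight of a representation, so is $b^{-n_b(\mu)}\mu$.
\end{proposition}

\begin{proof}
By \eqref{eq:product}, the self-adjoint elements $N_b=[E_b,E_b^*]$ form a primitive family. They are fixed by $T$, so they are real functions on $\Gamma$ by Lemma \ref{lem:family}. Equation \eqref{eq:prim} now reads $N_b(\mu\nu)=N_b(\mu)+N_{b^\mu}(\nu)$. In particular $N_b(b\mu)=N_b(b)+N_b(\mu)$. This shows that $[N_b,E_b]=N_b(b)E_b$, and that $N_{b^\mu}(b^\mu)=N_b(b)$.

The operator $E_b$ is nilpotent in each representation, so $N_b\neq0$ wherever $E_b\neq0$. The identity $\Tr(N_b^2)=N_b(b)\Tr(E_bE_b^*)$ then gives $N_b(b)>0$. Put $\kappa_\alpha=N_b(b)/2$ and $n_b=N_b/\kappa_\alpha$. After rescaling, $E_b$ and $E_b^*$ form an $\mathfrak{sl}_2$-triple with $n_b$. This gives the integrality of $n_b$ and the last assertion. The third identity in \eqref{eq:cocycle} is the component of trivial degree of $[e_\alpha,e_{-\alpha}]=\alpha^\vee$.
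\end{proof}

Together with Proposition \ref{prop:torus}, this proves Theorem \ref{thmB}. We will need one more family of relations. Let $\beta,\gamma$ be simple roots, possibly equal, and let $g\neq1$. By a \emph{class} we mean an orbit of $Z(g)$, acting by simultaneous conjugation, on the pairs $(b,c)\in\Phi_\beta\times\Phi_{-\gamma}$ with $bc=g$.

\begin{proposition}\label{prop:class}
For every class $O$ we have
\begin{equation}\label{eq:class}
\sum_{(b,c)\in O}E_bE_c=\sum_{(b,c)\in O}E_cE_{b^c}.
\end{equation}
\end{proposition}

\begin{proof}
Let $X_O$ be the difference of the two sides. By \eqref{eq:product}, the terms of $\Delta X_O$ involving $Q$ add up to $\sum_{O}\big(Q(b,c)-Q(b^g,c^g)\big)=0$. Hence $X_{g^\mu}=X_{O^\mu}$ is a well-defined primitive family. The elements $X(f)$ have $\ft$-weight $\beta-\gamma$ and no component of trivial degree. No nonzero element of $\fg$ has both properties, so the family vanishes by Lemma \ref{lem:family}.
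\end{proof}

\section{The tree}\label{sec:tree}

Throughout this section $\QG$ is strongly connected and not classical, and $\fg$ is simple. We determine the group $\Gamma$, its roots and its coroots.

\subsection{The standard data}\label{subsec:standard}

Let $F$ be the free group on $g_1,\dots,g_n$, acting on its Cayley tree, and let $\pi:F\to\Z^n$ send $g_i$ to the basis vector $\epsilon_i$. Let $R\subset\Z^n$ be the usual root system of type $A_{n-1}$, $B_n$, $C_n$ or $D_n$. For $\alpha\in R$, let $\Phi_\alpha$ be the conjugacy class of the word $g_i^{\pm1}g_j^{\pm1}$, $g_i^{\pm1}$ or $g_i^{\pm2}$ with image $\alpha$. A root $b$ translates an oriented axis $L_b$ by $\tau_b\in\{1,2\}$, and we set
\begin{equation}\label{eq:overlap}
n_b(\mu)=\frac{2}{\tau_b}\cdot\big(\text{signed length of }[1,\mu]\cap L_b\big).
\end{equation}
The Weyl group acts on $F$ by permuting the elements $g_i^{\pm1}$. We call these the \emph{standard data}.

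\begin{theorem}\label{thm:tree}
The triple $(\Gamma,\Phi,(n_b))$ is isomorphic to the standard data of type $B_n$, $C_n$ $(n\geq2)$ or $D_n$ $(n\geq3)$, or to the restriction of the standard data of type $A_{n-1}$ $(n\geq3)$ to the subgroup generated by the $g_ig_j^{-1}$. All the $\kappa_\alpha$ equal $1$, and the normaliser of $T$ acts on $\Gamma$ through the standard action of the Weyl group.
\end{theorem}

We use some elementary facts on a finitely generated residually torsion-free nilpotent group $\Gamma$. All follow by passing to torsion-free nilpotent quotients. If $g^m$ commutes with $h$ and $m\neq0$, then $g$ commutes with $h$. An element commuting with a family which spans $H_1(\Gamma,\C)$ is central. The quotient of $\Gamma$ by its centre is again residually torsion-free nilpotent. Finally, every nontrivial finitely generated subgroup maps onto $\Z$.

\subsection{Centralisers and ends}

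Let $Z$ be the centre of $\Gamma$. By \eqref{eq:cocycle}, $n_b$ restricts to a homomorphism on $Z(b)$.

\begin{lemma}\label{lem:centraliser}
For every $b\in\Phi$, the kernel of $n_b:Z(b)\to\Z$ is $Z$.
\end{lemma}

\begin{proof}
Suppose first that $z$ commutes with two roots $b,c$ whose images under $\pi$ are not proportional. Expanding $n_d(zc)=n_d(cz)$ for $d=b^{c^j}$ gives $n_d(z)=n_{d^c}(z)$. These roots $d$ are pairwise distinct by Proposition \ref{prop:noncomm}, and only finitely many $n_d(z)$ are nonzero. Hence $n_b(z)=0$, and symmetrically $n_c(z)=0$. In particular $Z$ lies in all the kernels.

Conversely, let $b\in\Phi_\beta$ and let $z\in Z(b)$ satisfy $n_b(z)=0$. Let $\gamma\in R$ be neither proportional nor orthogonal to $\beta$. For a $\langle b\rangle$-orbit $\omega\subset\Phi_\gamma$ put $n_\omega=\sum_{c\in\omega}n_c(b)$. Only finitely many $n_\omega$ are nonzero, and at least one is, by \eqref{eq:cocycle}. Summing the identity
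\[
n_c(z)+n_{c^z}(b)=n_c(b)+n_{c^b}(z)
\]
over $c\in\omega$ gives $n_{\omega^z}=n_\omega$. So an orbit with $n_\omega\neq0$ is fixed by some $z^m$ with $m\geq1$. For $c$ in this orbit, some $z^mb^j$ commutes with $c$. The first paragraph gives $2j=n_b(z^mb^j)=0$. Therefore $z$ commutes with $c$, and $n_c(z)=0$.

Since $R$ is irreducible, repeating this step produces roots which commute with $z$ and whose images span $\ft^*$. Hence $z$ is central.
\end{proof}

The functions $n_b$, and hence $\pi$, descend to $\overline\Gamma=\Gamma/Z$. Consider the Cayley graph of $\overline\Gamma$ in which $x$ is joined to $x\mu$ for each weight $\mu$ of a fixed self-conjugate generating representation of $\QG$. For $b\in\Phi$ and $k\in\Z$ define
\[
s_{b,k}(x)=b^{\,k-n_b(x)}x .
\]
These maps are involutions, and $s_{b,k}s_{b,l}$ is left multiplication by $b^{k-l}$. They are automorphisms of the graph by Proposition \ref{prop:coroot}, because
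\[
s_{b,k}(x)^{-1}s_{b,k}(x\mu)=(b^x)^{-n_{b^x}(\mu)}\mu .
\]

The graph has more than one end. Indeed, the jumps $n_b(x\mu)-n_b(x)=n_{b^x}(\mu)$ are bounded, and they vanish unless $x$ lies in finitely many cosets $Z(b)x_i$. On each of these cosets $n_b$ is injective modulo $Z$, by Lemma \ref{lem:centraliser}. So only finitely many edges join the two infinite sets $\{n_b>0\}$ and $\{n_b\leq0\}$.

Dunwoody's theorem \cite{Dun82}, \cite[Chapter II]{DD89} says the following. For a connected locally finite graph with more than one end, the full automorphism group acts on a tree $\Tree$ with at least one edge. There is an equivariant map from the vertices of the graph to those of $\Tree$, such that each edge of $\Tree$ splits the vertices of the graph into two infinite sets joined by finitely many edges.

We apply this to our graph and write the map as $x\mapsto xo$. The stabilisers of edges in $\overline\Gamma$ are finite, hence trivial. There are finitely many orbits of edges, since each edge lies on a segment $[xo,x\mu o]$. The tree has no leaves, since the infinite fibre over a leaf would make the stabiliser of its edge infinite. In particular $\overline\Gamma$ fixes no vertex.

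\begin{lemma}\label{lem:free}
The centre $Z$ is trivial and $\Gamma$ acts freely on $\Tree$. The axis $L_b$ of a root $b$ carries equally spaced points $p_k$, $k\in\Z$, with $bp_k=p_{k+2}$, such that $xo$ projects to $p_{n_b(x)}$ for all $x\in\Gamma$.
\end{lemma}

\begin{proof}
The involution $s_{b,k}$ conjugates $b$ to $b^{-1}$, and it fixes $xo$ whenever $n_b(x)=k$. If $b$ is hyperbolic, then $s_{b,k}$ reflects $L_b$ about a point $p_k$, and these points have the stated properties.

If $b$ is elliptic, it fixes a unique vertex $v_b$, which is then fixed by all the $s_{b,k}$. Suppose that $xo$ and $x'o$ lie in the same component of $\Tree\setminus\{v_b\}$. The first edge of this component is fixed by $s_{b,n_b(x)}$ and $s_{b,n_b(x')}$, hence by $b^{n_b(x)-n_b(x')}$. So $n_b(x)=n_b(x')$.

Suppose that all roots are elliptic. Take $b$, $\gamma$ and $c\in\omega$ with $n_\omega\neq0$ as in the proof of Lemma \ref{lem:centraliser}. By \eqref{eq:cocycle}, $n_\omega=n_c(b^j)-n_c(b^{-j})$ for large $j$. If $v_c\neq v_b$, then for large $j$ both points $b^{\pm j}o$ lie in the component of $\Tree\setminus\{v_c\}$ containing $v_b$, which gives $n_\omega=0$. So $v_c=v_b$. Repeating this, we find a vertex stabiliser $\Lambda$ whose image spans $\ft^*$. By Bass--Serre theory, $\overline\Gamma=\Lambda*\Lambda'$ with $\Lambda'$ nontrivial and finitely generated. A surjection $\Lambda'\to\Z$ extends to a homomorphism vanishing on $\Lambda$, a contradiction.

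So some $\Phi_\alpha$ consists of hyperbolic elements. For an oriented edge $e$, let $\xi_\alpha(e)$ be the signed number of $b\in\Phi_\alpha$ with $e\subset L_b$. There are finitely many such $b$, because $e$ lies on a segment $[xo,x'o]$ and then $n_b(x)\neq n_b(x')$. By \eqref{eq:cocycle},
\begin{equation}\label{eq:cochain}
\langle\pi(g),\alpha^\vee\rangle=\frac{2\kappa_\alpha}{\tau}\sum_{e\subset[o,go]}\xi_\alpha(e),
\end{equation}
where $\tau$ is the translation length of the elements of $\Phi_\alpha$. Since $\xi_\alpha$ is invariant, the sum does not change when $o$ is replaced by another vertex. It therefore vanishes for elliptic $g$. By irreducibility of $R$, all roots are hyperbolic, and $\pi$ vanishes on all vertex stabilisers. These are finitely generated free factors, so a nontrivial one would carry a nonzero homomorphism to $\Z$ extending to $\overline\Gamma$. Hence they are trivial and $\overline\Gamma$ is free. Finally $\Gamma\cong\overline\Gamma\times Z$ and $\pi(Z)=0$, so $Z$ is trivial for the same reason.
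\end{proof}

\subsection{The quotient graph}

\begin{proof}[Proof of Theorem \ref{thm:tree}]
Erase the vertices of valence two in $\Tree$ and give all the edges length one. Lemma \ref{lem:free} and \eqref{eq:cochain} remain valid, although $o$ might now lie inside an edge. Every branch leaving $L_b$ contains a point $xo$, so every vertex of $L_b$ is one of the $p_k$. Thus $b$ has translation length $\tau\in\{1,2\}$.

Let $X=\Gamma\backslash\Tree$. Identify the real span of $R$ with $H_1(X,\R)$, and give it the inner product for which the edges of $X$ are orthonormal. A root $b\in\Phi_\alpha$ is represented by a reduced closed path of length at most two. This is a loop, a loop run twice, two loops at the same vertex, or two parallel edges. In each case the right-hand side of \eqref{eq:cochain} equals $2\kappa_\alpha(\pi(g),\alpha)/(\alpha,\alpha)$. Taking $g=b$ gives $\kappa_\alpha=1$, so the reflections of $R$ are orthogonal for this inner product.

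Two roots which are not orthogonal share an edge, and hence have the same set of vertices. Now $R$ is irreducible and spans $H_1(X,\R)$, and $X$ has no leaves. This leaves two cases.
\begin{itemize}
\item $X$ consists of $n$ parallel edges. Then $R$ is a subsystem of full rank of $A_{n-1}$, so it is $A_{n-1}$.
\item $X$ consists of $n$ loops at one vertex. Then $R$ is a reduced irreducible subsystem of rank $n$ of $BC_n$. After changing signs it contains $A_{n-1}$, and so it is $B_n$, $C_n$ or $D_n$.
\end{itemize}
In both cases every edge lies on an axis with $\tau=2$, all of whose points $p_k$ are vertices. As $o$ projects to $p_0$, it is a vertex. This identifies $(\Gamma,\Phi,(n_b))$ as stated.

An element of the normaliser of $T$ induces an automorphism $\sigma$ of $\Gamma$ with $n_{\sigma b}(\sigma\mu)=n_b(\mu)$. By \eqref{eq:overlap}, $\sum_b|n_b(\mu)|$ is proportional to the word length of $\mu$. So $\sigma$ permutes the shortest nontrivial elements of $\Gamma$. These generate $\Gamma$ and are separated by $\pi$, so $\sigma$ is the standard automorphism.
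\end{proof}

\section{Highest weight vectors}\label{sec:hw}

In this section we show that the relations obtained so far characterise the representations of the free quantum groups. The main step removes the first factor from the weight of a highest weight vector.

\subsection{Admissible modules}

Fix standard data of one of the types in Theorem \ref{thm:tree}. Accordingly, let $\fg$ be $\mathfrak{sl}_N$, $\mathfrak{so}_N$ or $\mathfrak{sp}_N$, and let $\QF$ be $U_N^+$, $O_N^+$ or $Sp_N^+$. We call the simple root $\epsilon_1-\epsilon_2$ \emph{outer}, and in type $A$ also $\epsilon_{N-1}-\epsilon_N$. The other simple roots are \emph{inner}. The vectors $e_{\pm\beta}$ with $\beta$ inner generate a subalgebra $\fl$.

A \emph{graded module} is a finite-dimensional unitary $\fg$-module with an orthogonal decomposition $Y=\bigoplus_{\mu\in F}Y_\mu$ such that $\ft$ acts on $Y_\mu$ by $\pi(\mu)$. Morphisms preserve the grading. Graded modules are completely reducible and have tensor products.

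\begin{definition}
A graded module is \emph{admissible} if the following hold.
\begin{itemize}
\item[(A1)] Each $e_\alpha$ is a sum of operators $E_b$ of degrees $b\in\Phi_\alpha$, and $[E_b,E_b^*]=n_b$.
\item[(A2)] The relations \eqref{eq:class} hold for $\beta$ simple and $\gamma$ outer.
\item[(A3)] Representatives of the Weyl group permute the spaces $Y_\mu$ according to the standard action on $F$.
\end{itemize}
\end{definition}

By \eqref{eq:product} and the computation in Proposition \ref{prop:class}, tensor products of admissible modules are admissible. The representations of a quantum group as in Section \ref{sec:tree} are admissible. In type $A$ this uses two remarks: roots $b\notin\Gamma$ satisfy $n_b|_\Gamma=0$, and $\Gamma$ is a free factor of $F$, so it contains the centralisers of its nontrivial elements.

Let $W=\C^N$ be the fundamental representation of $\QF$. We call the vectors of an orthonormal $\ft$-weight basis of $W$ or $\overline W$ \emph{letters}. The diagonal subgroup $\widehat F\subset\QF$ gives the letter $a$ of $\ft$-weight $\pm\epsilon_i$ the weight $[a]=g_i^{\pm1}$. In type $B$ there is also a letter $x_0$ with $[x_0]=1$. The modules $W$ and $\overline W$ are admissible: (A1) and (A3) are immediate, and every product occurring in (A2) vanishes on them.

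Let $W_1,W_2,\dots$ be a sequence with $W_1\in\{W,\overline W\}$ and $W_{i+1}=\overline{W_i}$. Outside type $A$ it is constant. Denote by $y_i$ the highest letter of $W_i$. The letters which are neither highest nor lowest are the \emph{middle letters}. They span an irreducible $\fl$-module $W_i^\circ$, with highest letter $x_i$ and lowest letter $x_i'$. There is an outer root $\gamma_i$ such that, up to phases, $x_i=e_{-\gamma_i}y_i$ and the lowest letter of $W_i$ is $e_{-\gamma_{i+1}}x_i'$.

A \emph{singular vector} is a nonzero homogeneous vector killed by $e_\beta$ for all simple $\beta$. It is then killed by $E_b$ for all positive roots $b$, so its weight $\lambda$ satisfies $n_b(\lambda)\geq0$ for these roots. An edge labelled by a letter which is not highest is traversed backwards by the axis of some positive root. Hence $\lambda$ is a word in the weights of the highest letters.

\begin{proposition}\label{prop:descent}
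Let $w$ be a singular vector of weight $\lambda=[y_1]\cdots[y_k]$ in an admissible module $Y$. There is a morphism from $P=W_1\otimes\cdots\otimes W_k$ to $Y$ which sends $w^0=y_1\otimes\cdots\otimes y_k$ to $w$.
\end{proposition}

We prove this by comparing $(Y,w)$ with the model $(P,w^0)$, assuming $\|w\|=1$. For a letter $x$ of $W_i$, let $w_i^0(x)$ be obtained from $w^0$ by replacing the $i$-th factor with $x$. We say that $v\in Y$ \emph{imitates} a homogeneous vector $v^0\in P$ if it has the same weight and norm, and $\|E_bv\|=\|E_bv^0\|$ for all $b\in\Phi$. It is enough to check this for positive roots, because (A1) gives
\begin{equation}\label{eq:norm}
\|E_{b^{-1}}v\|^2=\|E_bv\|^2+n_b(\nu)\|v\|^2\qquad(v\in Y_\nu).
\end{equation}
In particular $w$ imitates $w^0$, and $\fl w=0$.

\subsection{A commutation lemma}

Let $v^0$ be $w^0$ or $w_i^0(x)$ for a middle letter $x$, and let $\nu$ be its weight. We refer to the segment $[1,\nu]$ as \emph{the path}. If $L_b$ does not meet the path, then $E_bv^0=0$. Let $\gamma$ be an outer root, with $\gamma=\gamma_{i+1}$ when $v^0=w_i^0(x)$. Call $c\in\Phi_{-\gamma}$ \emph{active} if $E_cv^0\neq0$. An active root comes from lowering a tensor factor, and the path runs backwards along its axis on the corresponding edge. When $v^0=w_i^0(x)$, we call it \emph{near} if this factor has index $i-1$, $i$ or $i+1$.

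\begin{lemma}\label{lem:comm}
Let $v\in Y$ imitate $v^0$. If $x=x_0$, assume also that $e_{-\epsilon_n}v$ imitates $e_{-\epsilon_n}v^0$. Let $B$ be one of the following sets:
\begin{enumerate}
\item a single active root, when $v^0=w^0$;
\item the set of all near roots, when $v^0=w_i^0(x)$;
\item a single active root, in type $B_n$, when $[x]\in\{1,g_2,\dots,g_n\}$.
\end{enumerate}
Then for every simple $\beta$, the vector $e_\beta\sum_{c\in B}E_cv$ is a linear combination of $v$ and the vectors $E_ce_\beta v$, $c\in\Phi_{-\gamma}$, with coefficients independent of $(Y,v)$.
\end{lemma}

\begin{proof}
We must rewrite the terms $E_bE_cv$ with $b\in\Phi_\beta$ and $c\in B$. Since $e_\beta v^0$ is homogeneous, each $E_bv$ equals $0$ or $e_\beta v$, exactly as in the model. Terms with $bc=1$ are handled by (A1). The others are handled by (A2), except for classes which contain active roots both inside and outside $B$.

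\emph{Rank at least three, or $\beta=\gamma$.} There is a homomorphism $\psi:F\to\Z$ which vanishes on $\Phi_\beta\cup\Phi_\gamma$, equals $1$ on the highest letters, and takes values in $\{-1,0,1\}$ on all letters. One takes the values forced by the first two conditions and $0$ on the remaining generators. In type $B_n$ all the $\psi(g_j)$ are then nonnegative.

Define the \emph{level} of $c\in\Phi_{-\gamma}$ as the maximum of $\psi$ on $L_c$. For $g=bc\neq1$ the group $Z(g)$ is cyclic, so $\psi$ vanishes on it, and the level is constant on each class. The root lowering the $j$-th factor of $w^0$ has level $j$. For $w_i^0(x)$ the level is $j$ if $j<i$, and $j-1+\psi([x])$ if $j>i$. The $i$-th factor can be lowered only if $x=x_i'$, and the level is then $i-1$. So in all three cases no active root outside $B$ has the level of a root in $B$.

\emph{Rank two and $\beta\neq\gamma$.} Using the symmetry $g_j\mapsto g_{4-j}^{-1}$ in type $A_2$, we may assume that $\gamma=\epsilon_1-\epsilon_2$. The vector $\beta-\gamma$ is primitive in $\Z^n$, so $Z(g)=\langle g\rangle$. Suppose that $c$ and $c'=g^lcg^{-l}$ are both active, where $g=bc$ and $l\geq1$. The shortest segment joining their axes is then contained in the path.

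If $L_b$ and $L_c$ have no common edge, this segment begins with a reduced word $qb_0q^{-1}$, where $q$ joins $L_c$ to $L_b$ and $b_0$ is a cyclically reduced conjugate of $b$. Since $\nu$ does not contain a generator together with its inverse, $q$ is empty. In type $B_2$ this forces a common edge. In types $C_2$ and $A_2$, $b_0^{\pm1}$ is not a subword of $\nu$.

So the axes share an edge labelled $g_2$. Translate the whole configuration, including the path, so that this edge is $[g_2^{-1},1]$. Then $c=g_1^{-1}g_2$, and $b$ is $g_2$, $g_2^2$ or $g_3^{-1}g_2$ in types $B_2$, $C_2$, $A_2$ respectively. For $l\geq2$ the segment from $L_c$ to $L_{c'}$ contains two edges labelled $g_2$, which is impossible. So $c$ and $c'=bcb^{-1}$ are the only active roots of the class. The segment is $\{1\}$, $[1,g_2]$ or $[1,g_3^{-1}]$ respectively.

In type $C_2$ the edge $[1,g_2]$ must be that of the middle letter. So both roots are near and there is nothing more to prove. In types $B_2$ and $A_2$ we show that $E_bE_cv=0$. The remaining term of the class is then given by (A2).

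In these two types the path passes through $g_1^{-1}$ and $1$, and continues to $g_1$ or $g_3^{-1}$ respectively. The element $b^{-1}c$ is a root. Its axis passes through $g_2^{-1}$ and is joined to the path by the edge $[g_2^{-1},1]$. Consider any factorisation of $b^{-1}c$ into an element of $\Phi_{-\beta}$ and one of $\Phi_{-\gamma}$. Their axes share an edge, as otherwise the translation length of the product would exceed two. So up to order and conjugation they are $b^{-1}$ and $c$, and both axes meet the axis of the product. Such an axis can meet the path only if it contains $[g_2^{-1},1]$. The component of degree $b^{-1}c$ of the relation $[e_{-\beta},e_{-\gamma}]\in\C e_{-\beta-\gamma}$ therefore gives
\begin{equation}\label{eq:flip}
E_{b^{-1}}E_cv=E_dE_{b^{-1}}v,\qquad d=b^{-1}cb .
\end{equation}
By \eqref{eq:overlap}, $n_b$ vanishes on the weight of $E_cv$. So $\|E_bE_cv\|=\|E_dE_{b^{-1}}v\|$ by \eqref{eq:norm}.

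In type $B_2$ we have $E_{b^{-1}}v=0$, unless the letter $x_0$ sits at the vertex $1$. In that case $E_{b^{-1}}v$ imitates a tensor whose path passes through $g_1^{-1},1,g_2^{-1},g_2^{-1}g_1$. This path has no edge on $L_d$, so the vector is killed by $E_d$. In both cases $E_bE_cv=0$.

In type $A_2$ the derivation of \eqref{eq:flip} applies, up to the symmetry, to any two consecutive highest letters, in positions $j$ and $j+1$. Here $c$ and $b^{-1}$ are the roots lowering these two letters. Moreover $n_d$ vanishes on the weight of $E_{b^{-1}}v$. We may therefore set
\[
a_j=\|E_bE_cv\|=\|E_{d^{-1}}E_{b^{-1}}v\| .
\]
Suppose that position $j+2$ does not hold the middle letter. The axis of $g=g_3^{-1}g_2g_1^{-1}g_2$ then meets the path exactly in $[1,g_3^{-1}]$. Among the conjugates of $b$ and $c$ by powers of $g$, only $b$, $c$ and $c'$ have axes meeting the path, and $E_bv=0$. So (A2) reads
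\[
E_bE_cv+E_{c'bc'^{-1}}E_{c'}v=0 .
\]
The second term has norm $a_{j+1}$ if $j+2\leq k$, and vanishes if $j+1=k$. If the first two letters are highest, the same relation for $j=0$, where the first term vanishes, gives $a_1=0$. Thus $a_j$ is constant along a run of highest letters and vanishes at the ends of the word. There is at most one middle letter, so every run reaches an end, and all the $a_j$ vanish.
\end{proof}

\subsection{Removing a letter}

\begin{lemma}\label{lem:first}
There are isometric $\fl$-maps $w_i:W_i^\circ\to Y$ such that $w_i(x)$ imitates $w_i^0(x)$ for each middle letter $x$. Setting $w_i(y_i)=w$, we have $e_\alpha w_i(x)=w_i(e_\alpha x)$ for all positive roots $\alpha$.
\end{lemma}

\begin{proof}
Let $c$ be the root lowering the $i$-th factor of $w^0$ to $x_i$. By Lemma \ref{lem:comm}(1), $e_\beta E_cw$ is the same multiple of $w$ as in the model. It is $w$ for $\beta=\gamma_i$ and $0$ for the other simple roots. So the unit vector $E_cw$ is a highest weight vector for $\fl$, and $x_i\mapsto E_cw$ extends to an isometric $\fl$-map $w_i$. The formula for $e_\alpha w_i(x)$ holds for simple $\alpha$, because outer raising operators commute with inner lowering operators. It follows for all positive $\alpha$.

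We now argue by descending induction on the letters. Suppose that $w_i(x)$ and the images of all higher letters have the same weights as in the model. The formula just proved shows that $w_i(x)$ imitates $w_i^0(x)$. For $\beta$ inner, $e_{-\beta}w_i(x)$ then has only the component which occurs in the model, so it has the expected weight.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:descent}]
For $k=0$ the vector $w$ is $\fg$-invariant and there is nothing to prove. Let $k\geq1$, and put $\lambda_1=[y_2]\cdots[y_k]$ and $\lambda'=[y_2]^{-1}\lambda_1$. Let $t_i\in P$ be obtained from $w^0$ by replacing the $i$-th factor with the lowest letter. Each $t_i$ has weight $\lambda'$. Let $\Psi$ be the $\fl$-map sending $w^0$ to $w$ and each $w_i^0(x)$, $x\in W_i^\circ$, to $w_i(x)$. We will construct a substitute for $t_1$ in $Y$.

\emph{Step 1: invariant vectors for $\fl$.} For a middle letter $x$ put $S_i(x)=\sum_cE_cw_i(x)$, the sum being over the near roots. If $\beta$ is inner, Lemma \ref{lem:comm}(2) writes $e_\beta S_i(x)-S_i(e_\beta x)$ as a combination of orthogonal vectors, with the same coefficients and norms as in the model. It vanishes in the model, so it vanishes in $Y$. Thus $S_i\in\Hom(W_i^\circ,Y)$ is killed by the inner raising operators and has the $\fl$-weight of $x_{i+1}$. It extends to an $\fl$-map
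\[
\widetilde S_i:W_{i+1}^\circ\otimes W_i^\circ\to Y,\qquad\widetilde S_i(x_{i+1}\otimes x)=S_i(x).
\]
We mark the corresponding objects in the model with a superscript $0$. For outer $\beta$, Lemma \ref{lem:comm}(2) gives $e_\beta S_i(x)=\Psi e_\beta S_i^0(x)$. The inner lowering operators commute with $e_\beta$, and they generate $W_{i+1}^\circ\otimes W_i^\circ$ from $x_{i+1}\otimes W_i^\circ$. Hence $e_\beta\widetilde S_i=\Psi e_\beta\widetilde S_i^0$. Let $\sigma_i$ be the $\fl$-invariant component of $S_i(x_i')$. Then
\begin{equation}\label{eq:sigma}
e_\beta\sigma_i=\Psi e_\beta\sigma_i^0\qquad\text{for all simple }\beta .
\end{equation}

\emph{Step 2: $\sigma_i$ has weight $\lambda'$.} The invariant tensor of $W_{i+1}^\circ\otimes W_i^\circ$ is a combination of the tensors $\bar x\otimes x$. So it suffices to show that each $\widetilde S_i(\bar x\otimes x)$ lies in $Y_{\lambda'}$. For $x=x_i'$ the edges in positions $i-1,i,i+1$ lie on one axis. There is thus a single near root, and $S_i(x_i')\in Y_{\lambda'}$. The Weyl group of $\fl$ fixes $\lambda'$ and is transitive on the middle letters other than $x_0$, so (A3) settles these letters.

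It remains to treat $x_0$, in type $B$. Let $c$ be near for $w_i^0(x_0)$ and put $v=E_cw_i(x_0)$. Repeated use of Lemma \ref{lem:comm}(3) writes $e_{\epsilon_2}v$ as the same combination of the vectors $E_{c'}w_i(x_i)$ as in the model. So $\|E_bv\|=\|E_bv^0\|$ for $b\in\Phi_{\epsilon_2}$, and by \eqref{eq:norm} also for $b\in\Phi_{-\epsilon_2}$. Hence $e_{-\epsilon_2}S_i(x_0)$ has weight $\lambda'$, as in the model. This vector is a combination of $S_i(x_i')$ and $\widetilde S_i(x_0\otimes x_0)$ with nonzero coefficients, which proves the claim.

\emph{Step 3: a computation in the model.} For $1\leq j<k$, let $q_j\in P$ be obtained from $w^0$ by replacing the factors $j$ and $j+1$ with the $\fg$-invariant tensor. These vectors are linearly independent, singular and $\fl$-invariant. They are killed by $E_c^*$ for all negative roots $c$, so they are orthogonal to every $\sigma_i^0$.

The vector $\sigma_i^0$ is a nonzero multiple of $t_i$, plus terms having the $\fl$-invariant tensor of middle letters in positions $(i-1,i)$ or $(i,i+1)$. So the $k$ vectors $\sigma_i^0$ are linearly independent and lie in the span of the $t_i$ and $q_j$. This span has dimension $2k-1$, so the $\sigma_i^0$ and the $q_j$ form a basis of it. Write $t_1=\sum r_i\sigma_i^0+\sum r_j'q_j$ and put $t=\sum r_i\sigma_i\in Y_{\lambda'}$. By \eqref{eq:sigma}, $e_\beta t=\Psi e_\beta t_1$ for all simple $\beta$.

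\emph{Step 4: induction.} Define $\theta:W_1\to Y$ by sending the highest letter to $w$, a middle letter $x$ to $w_1(x)$, and the lowest letter to $t$. Then $\theta$ commutes with all raising operators, and $\theta(a)$ has weight $[a]\lambda_1$. Hence $z=\sum_a\bar a\otimes\theta(a)$ is a singular vector of weight $\lambda_1$ in the admissible module $\overline{W_1}\otimes Y$. By induction on $k$, there is a morphism $W_2\otimes\cdots\otimes W_k\to\overline{W_1}\otimes Y$ sending $y_2\otimes\cdots\otimes y_k$ to $z$. Frobenius reciprocity turns it into a morphism $P\to Y$ sending $w^0$ to $\theta(y_1)=w$.
\end{proof}

\subsection{Comparison with the free quantum groups}

We recall Banica's fusion rules \cite{Ban96,Ban97}. The tensor product $W_1\otimes\cdots\otimes W_k$ contains an irreducible representation $U_{[1,k]}$ of $\QF$, and all its other summands occur in shorter tensor products. For $k\geq2$,
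\[
W_1\otimes U_{[2,k]}\cong U_{[1,k]}\oplus U_{[3,k]},
\]
where an empty interval stands for the trivial representation. For $O_N^+$ and $Sp_N^+$ these are all the irreducible representations, and the fusion rules are those of $SU_2$. For $U_N^+$, the ones with $W_1=W$ and $k$ even are the irreducible representations of $PU_N^+$. We say that a graded module is \emph{alternating} if we are outside type $A$, or if the exponents in each of its weights alternate in sign.

\begin{theorem}\label{thm:hw}
The $U_{[1,k]}$ are irreducible and pairwise non-isomorphic as graded modules. Every alternating admissible module is a direct sum of such modules.
\end{theorem}

\begin{proof}
The space $P_\lambda$ is spanned by $w^0$. So $w^0$ generates an irreducible graded module $M(\lambda)\subset U_{[1,k]}$, and these modules are distinguished by their highest weights. An irreducible alternating admissible module contains a singular vector, and any such vector has a weight $\lambda$ as in Proposition \ref{prop:descent}. The module is then isomorphic to $M(\lambda)$. In particular, the singular vectors of $M(\lambda)$ are the multiples of $w^0$.

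It remains to show that $U_{[1,k]}=M(\lambda)$. This is clear for $k\leq1$. Assume that $U_{[2,k]}=M(\lambda_1)$, and let $z=\sum_aa\otimes z_a$ be singular in $W_1\otimes M(\lambda_1)$. If $a$ is a minimal letter with $z_a\neq0$, then $z_a$ is singular. So $z$ has weight $[a]\lambda_1$, and it is determined up to a scalar by this weight. The weight must be a word in the highest letters, so $a$ is highest, lowest or $x_0$. If $a=x_0$, then $e_{\epsilon_n}z=0$ forces $z_{a'}\neq0$ for $[a']=g_n$. This is impossible, because $g_n^{-1}\lambda_1$ is too long to be a weight of $M(\lambda_1)$. Thus $W_1\otimes U_{[2,k]}$ has at most two irreducible summands, and the fusion rule shows that $U_{[1,k]}$ is one of them.
\end{proof}

\section{The classification}\label{sec:class}

In this last section we identify the subgroup generated by $G^0$ and $\widehat\Gamma$, and show by a cohomological argument that it is the whole strongly connected component. We then give the application to topological generation.

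\subsection{Second cohomology}

Write $H^i(\QG)$ for the Hochschild cohomology of $\Pol(\QG)$ with trivial coefficients, so that $H^1(\QG)=\fg$. We use the fact that the even parts of $\Pol(O_N^+)$ and $\Pol(Sp_N^+)$ are both isomorphic to $\Pol(PU_N^+)$, and that $PU_N^+$ has classical part $PU_N$ \cite{Ban97,Ban99}.

\begin{lemma}\label{lem:H2}
For $\QH=O_N^+$, $Sp_N^+$ or $PU_N^+$ we have $\dim H^2(\QH)=\dim H^1(\QH)$.
\end{lemma}

\begin{proof}
For $A=\Pol(O_N^+)$ or $\Pol(Sp_N^+)$ there is a Poincar\'e duality $H^i(A,M)\cong H_{3-i}(A,M)$ for all bimodules $M$, see \cite{CHT09,Bic13}. The twist appearing in \cite{Bic13} is trivial for symmetric and antisymmetric forms. This settles the first two cases.

Let now $A=\Pol(O_N^+)$, let $A_0$ be its even part, and let $\varepsilon_-$ be the character $u\mapsto-1$. The algebra $A$ is strongly $\Z_2$-graded, hence projective over $A_0$, and $A\otimes_{A_0}\C\cong\varepsilon\oplus\varepsilon_-$. Therefore
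\[
H^i(PU_N^+)\cong\Ext_A^i(\varepsilon,\varepsilon)\oplus\Ext_A^i(\varepsilon_-,\varepsilon).
\]
Duality and the automorphism $u\mapsto-u$ show that each summand has the same dimension for $i=1$ and $i=2$.
\end{proof}

The next lemma adapts an argument of Stallings \cite{Sta65} for groups.

\begin{lemma}\label{lem:stallings}
Let $\QH\subset\QG$ have the same simple Lie algebra $\fg$. If $\QG$ is strongly connected and $\dim H^2(\QH)=\dim\fg$, then $\QH=\QG$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:ordertwo}, the kernel of the cup product $\fg\otimes\fg\to H^2(\QG)$ is contained in the kernel of the bracket. So its image has dimension at least $\dim\fg$. The cup product factors through $H^2(\QH)$, so $H^2(\QH)\to H^2(\QG)$ is injective.

Let $I$ be the ideal of $\QH$, and let $\theta$ be a functional vanishing on $1$ and on $K_1I+IK_1$. Then $\partial\theta$ descends to a $2$-cocycle on $\Pol(\QH)$ which becomes trivial on $\Pol(\QG)$. By injectivity, $\partial\theta=\partial\theta'$ for some $\theta'$ vanishing on $I$. The difference $\theta-\theta'$ lies in $\fg$, so it also vanishes on $I$. Hence $I=K_1I+IK_1$, and $I\subset K_\infty=0$.
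\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thmA}]
Replacing $\QG$ by $\QG^{00}$ changes neither the Lie algebra nor the Gaussian part, so we assume that $\QG$ is strongly connected. If it is classical, it is connected and equal to its Gaussian part.

Otherwise Theorem \ref{thm:tree} applies, and a self-conjugate generating representation $V$ of $\QG$ is an alternating admissible module. By Theorem \ref{thm:hw}, it is unitarily isomorphic, as a graded module, to a representation $V'$ of $\QF$. In type $A$, $V'$ is a representation of $PU_N^+$. Let $\QH\subset\QG$ be topologically generated by $G^0$ and $\widehat\Gamma$. The $\QH$-intertwiners between tensor powers of $V$ are the morphisms of graded modules. By Theorem \ref{thm:hw}, so are the $\QF$-intertwiners between tensor powers of $V'$. Tannaka--Krein duality \cite{Wor88} identifies $\Pol(\QH)$ with the Hopf subalgebra of $\Pol(\QF)$ generated by the coefficients of $V'$.

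By the fusion rules, this subalgebra is $\Pol(PU_N^+)$ in type $A$. In the other types it is $\Pol(\QF)$ or its even part. The even part is excluded because its Lie algebra $\mathfrak{sl}_N$ is larger than $\fg$. So $\QH$ is in the list, and $\QH=\QG$ by Lemmas \ref{lem:H2} and \ref{lem:stallings}.

Next, a hermitian $\phi\in D_2$ with $\phi(1)=0$ becomes Gaussian after adding a large multiple of the Laplacian of $G$, which is positive definite on $K_1/K_2$. So $\Gauss(\QG)$ and $\QG$ have the same space $D_2$. Thus $\Gauss(\QG)$ is strongly connected, has Lie algebra $\fg$, and is not classical by Lemma \ref{lem:ordertwo}. By the above it belongs to one of the three series, and Lemmas \ref{lem:H2} and \ref{lem:stallings} give $\Gauss(\QG)=\QG$.

Finally, Theorem \ref{thm:hw} shows that each member of the three series is topologically generated by a connected Lie group and the dual of a free group. It is therefore strongly connected.
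\end{proof}

\subsection{Topological generation}

\begin{proof}[Proof of Corollary \ref{corC}]
The Lie algebra $\fg\subset\mathfrak{so}_N$ of $\QG$ acts irreducibly on $\C^N$, so it is semisimple. If it were not simple, $\C^N$ would be a tensor product of two modules of dimension at least two. Such a product is reducible for the simple Lie algebra of $H$. So $\fg$ is simple, and $\QG^{00}$ belongs to one of the three series of Theorem \ref{thmA}.

The representation $\C^N$ restricts on $\QG^{00}$ to some $U_{[1,k]}$ which is irreducible under $\fg$. The $\ft$-weight $\pi(\lambda)-\gamma_1$ then has multiplicity one. But $U_{[1,k]}$ contains all the vectors $w_i^0(x_i)$. Hence $k=1$ in the orthogonal and symplectic series, and $k=2$ in the projective one. The symplectic case is excluded because $\C^N$ is an orthogonal representation. In the orthogonal case $\QG^{00}$ and $O_N^+$ have intertwiner spaces of the same dimensions, so $\QG^{00}=\QG=O_N^+$. In the projective case $\QG^{00}\cong PU_m^+$ and $N=m^2-1$.
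\end{proof}

Theorems \ref{thmA} and \ref{thmB} describe the strongly connected quantum groups whose Lie algebra is simple or abelian. We have not treated general reductive Lie algebras. There the simple factors can be combined in many ways, for instance by direct products, free products and free wreath products. The roots and coroots of Theorem \ref{thmB} exist in this generality, and it would be interesting to know whether they always determine $\QG^{00}$.

\begin{thebibliography}{CHT09}

\bibitem[AG03]{AG03} N.~Andruskiewitsch and M.~Gra\~na. From racks to pointed Hopf algebras. \emph{Adv. Math.}, 178:177--243, 2003.

\bibitem[Ban96]{Ban96} T.~Banica. Th\'eorie des repr\'esentations du groupe quantique compact libre $O(n)$. \emph{C. R. Acad. Sci. Paris S\'er. I}, 322:241--244, 1996.

\bibitem[Ban97]{Ban97} T.~Banica. Le groupe quantique compact libre $U(n)$. \emph{Comm. Math. Phys.}, 190:143--172, 1997.

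\bibitem[Ban99]{Ban99} T.~Banica. Symmetries of a generic coaction. \emph{Math. Ann.}, 314:763--780, 1999.

\bibitem[BP17]{BP17} T.~Banica and I.~Patri. Maximal torus theory for compact quantum groups. \emph{Illinois J. Math.}, 61:151--170, 2017.

\bibitem[BS09]{BS09} T.~Banica and R.~Speicher. Liberation of orthogonal Lie groups. \emph{Adv. Math.}, 222:1461--1501, 2009.

\bibitem[Bic13]{Bic13} J.~Bichon. Hochschild homology of Hopf algebras and free Yetter--Drinfeld resolutions of the counit. \emph{Compos. Math.}, 149:658--678, 2013.

\bibitem[BR16]{BR16} J.~Bichon and S.~Riche. Hopf algebras having a dense big cell. \emph{Trans. Amer. Math. Soc.}, 368:515--538, 2016.

\bibitem[Chi20]{Chi20} A.~Chirvasitu. Topological generation results for free unitary and orthogonal groups. \emph{Internat. J. Math.}, 31:2050003, 2020.

\bibitem[CHT09]{CHT09} B.~Collins, J.~H\"artel and A.~Thom. Homology of free quantum groups. \emph{C. R. Math. Acad. Sci. Paris}, 347:271--276, 2009.

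\bibitem[DD89]{DD89} W.~Dicks and M.~J.~Dunwoody. \emph{Groups acting on graphs}. Cambridge University Press, 1989.

\bibitem[Dun82]{Dun82} M.~J.~Dunwoody. Cutting up graphs. \emph{Combinatorica}, 2:15--23, 1982.

\bibitem[FFS22]{FFS22} U.~Franz, A.~Freslon and A.~Skalski. Connectedness and Gaussian parts for compact quantum groups. arXiv:2203.08030, 2022.

\bibitem[FFS24]{FFS24} U.~Franz, A.~Freslon and A.~Skalski. Gaussian generating functionals on easy quantum groups. arXiv:2412.00595, 2024.

\bibitem[Kos65]{Kos65} B.~Kostant. Eigenvalues of a Laplacian and commutative Lie subalgebras. \emph{Topology}, 3(suppl.~2):147--159, 1965.

\bibitem[Sch93]{Sch93} M.~Sch\"urmann. \emph{White noise on bialgebras}. Lecture Notes in Mathematics 1544. Springer, 1993.

\bibitem[Sta65]{Sta65} J.~Stallings. Homology and central series of groups. \emph{J. Algebra}, 2:170--181, 1965.

\bibitem[Wan09]{Wan09} Sh.~Wang. Simple compact quantum groups I. \emph{J. Funct. Anal.}, 256:3313--3341, 2009.

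\bibitem[Wor88]{Wor88} S.~L.~Woronowicz. Tannaka--Krein duality for compact matrix pseudogroups. Twisted $SU(N)$ groups. \emph{Invent. Math.}, 93:35--76, 1988.

\end{thebibliography}
\end{document}
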